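\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\AAA}{\mathsf A}
\newcommand{\CP}{\mathbb{CP}}

\title{Determination of a surface from finitely many values\\ of its Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M,g)$ be a compact Riemannian surface with boundary, orientable or not, whose first Betti number is at most $m$. We apply $6m+11$ step voltages to a boundary segment and record the current densities at $16m+21$ boundary points. We prove that the resulting matrix determines the topology and the conformal class of $(M,g)$. The positions of the electrodes are arbitrary and unknown, and they are recovered too. The solution is explicit: the double of $M$ is the intersection of the quadrics passing through the columns of the matrix. We show that it is Lipschitz stable in the Teichm\"uller distance, with no compactness assumption on the perturbed surface. If only total currents through electrodes are measured, then two voltages and $O(m^2)$ electrodes suffice. In the dual problem with point current sources, the least number of sources that always suffices is $m+3$ for $m\ge2$. We also obtain uniqueness from data on two disjoint boundary segments.
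\end{abstract}

\noindent{\bf Keywords:} electric impedance tomography of surfaces, Dirichlet-to-Neumann map, finitely many measurements, complex double, Teichm\"uller distance, stability estimates.

\section{Introduction}
In this paper a {\it surface} $(M,g)$ is a connected compact smooth Riemannian manifold of dimension two with non-empty smooth boundary. It may be non-orientable. One component $\Gamma$ of $\partial M$ is available for measurements, and $dl$, $\gamma$, $\nu$ denote its length element, unit tangent and outward unit normal. The other components are called {\it holes}. Each hole is either {\it isolated} or {\it grounded}, that is, it carries the homogeneous Neumann or Dirichlet condition. Let $u^f$ be the harmonic function which satisfies these conditions and equals $f$ on $\Gamma$. The {\it Dirichlet-to-Neumann map} (DN map) is $\Lambda f:=\partial_\nu u^f|_\Gamma$. Electric impedance tomography (EIT) asks to recover the surface from $\Lambda$. By conformal invariance, one can hope for the conformal class only.

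Lassas and Uhlmann \cite{LU} proved that the conformal class is indeed determined. Belishev \cite{B} gave an algebraic proof and a formula for the Euler characteristic of an orientable surface. Non-orientable surfaces and surfaces with holes are treated in \cite{BKnon,BBK}. Henkin and Michel \cite{HM} showed that, in the orientable case, it is enough to know three suitable functions $\Lambda f$ on the whole boundary. Stability in the Teichm\"uller distance is due to Belishev and Korikov \cite{BKTeich}. Korikov \cite{K} bounded this distance by the operator norm of $\Lambda'-\Lambda$ for orientable surfaces, and by its cube root for non-orientable ones. Some restriction on the topology is needed in such estimates, since a small handle is almost invisible \cite{Ktop,K26}.

All these results use infinitely many numbers, and so do the recent theorems on local data \cite{H26,OAI}. But surfaces of bounded topology have finitely many moduli, and a device has finitely many electrodes. So one would like to solve the problem from finite data. For coefficients in a known finite-dimensional family on a known domain, this is done in \cite{AS,H19}. There the measurements must approximate the full data well enough, in a sense that depends on a priori bounds. See also \cite{APST} for planar algebraic inclusions. For surfaces, the moduli space is not compact, and the position of the electrodes with respect to the conformal structure is itself unknown. To our knowledge, no finite determination theorem has been available for them. We prove one in which the number of electrodes depends only on a bound for the topology, and their position is arbitrary.

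Let $a_0,\dots,a_n$ be distinct points of $\Gamma$, listed in the direction $\gamma$. Let $f_i$ be the characteristic function of the segment $E_i:=[a_{i-1},a_i]$. Let $y_1,\dots,y_q$ be further distinct points of $\Gamma$. A surface with these marked points and with given types of holes is called a {\it configuration}. Two configurations are {\it equivalent} if a conformal diffeomorphism matches their marked points and types of holes. No identification of their boundaries is assumed.

If all holes are isolated, we also consider the {\it dual DN map} $\Lambda^\star:=-\partial_\gamma\Lambda^{-1}\partial_\gamma$. The function $\Lambda^\star f_i$ is the tangential derivative of the potential created by a unit current between point electrodes at $a_i$ and $a_{i-1}$. The letter $\LL$ stands for either $\Lambda$ or $\Lambda^\star$, the same for all configurations being compared. Our data are the $n\times q$ matrix
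\[
\AAA_{ij}:=(\LL f_i)(y_j).
\]
Write $p(M):=1-\chi(M)$ for the first Betti number. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$, and put $e_0=e_{n+1}=0$.

\begin{theorem}\label{main}
Let $n\ge 6m+11$ and $q\ge 2n+4m-1$. Consider any configuration with $p(M)\le m$. Let $C\subset\CP^{n-1}$ be the common zero set of all quadratic forms that vanish on the columns of $\AAA$.
\begin{enumerate}[a{\rm)}]
\item $C$ is a smooth connected curve, and $M$ is conformally equivalent to its quotient by complex conjugation. Under this equivalence, $y_j$ is the $j$-th column of $\AAA$ and $a_i$ is $[e_{i+1}-e_i]$. For $\LL=\Lambda$, a hole is grounded if and only if it does not meet the hyperplane $\{z_1=0\}$.
\item Let $T$ be the matrix with entries $\AAA_{ij}\AAA_{kj}$, whose rows are indexed by $j$ and whose columns are indexed by pairs $i\le k$. Then
\[
3\chi(M)=2n+2-{\rm rank}\,T .
\]
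\end{enumerate}
In particular, two configurations with $p\le m$ and the same matrix $\AAA$ are equivalent.
\end{theorem}

The smallest admissible values are $n=6m+11$ and $q=16m+21$. The columns are needed only up to non-zero factors, so the gain of each sensor may also be unknown.

Define the Teichm\"uller distance between two configurations by $d_T:=\frac12\inf\log K_\beta$. Here $K_\beta$ is the maximal dilatation of $\beta$, and $\beta$ runs over the diffeomorphisms that match the marked points and the types of holes. Unlike in \cite{BKTeich,K}, the other points of $\Gamma$ are allowed to move, since finite data cannot determine a parametrization of $\Gamma$.

\begin{theorem}\label{stab}
For every configuration as in Theorem \ref{main} there are $t_0,c>0$ with the following property. If another configuration satisfies $\chi(M')\ge\chi(M)$ and $t:=\|\AAA'-\AAA\|\le t_0$, then $M'$ is diffeomorphic to $M$ and $d_T\le c\,t$.
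\end{theorem}

The next theorem uses no point values. For $\LL=\Lambda$ its data are total currents through electrodes. For $\LL=\Lambda^\star$ they are voltages between point electrodes.

\begin{theorem}\label{total}
Let $n\ge m+2$ and $q\ge 42(n+2m-1)^2$. Let $h_1,h_2$ be linear combinations of $f_1,\dots,f_n$ with fixed real coefficients. Assume that $h_1$ jumps at every $a_i$, and that the $n+1$ ratios of the jumps of $h_2$ and $h_1$ are pairwise different. Let $F_1,\dots,F_q$ be consecutive adjacent segments of $\Gamma$ containing no $a_i$. Then, among surfaces with $p\le m$, the numbers
\[
\int_{F_j}\LL h_k\,dl\qquad(k=1,2,\quad j=1,\dots,q)
\]
determine the conformal class, the types of holes and the points $a_i$.

For $\LL=\Lambda^\star$ and $m\ge2$, this fails if $n=m+1$, even if all the functions $\LL f_i$ are known on the whole of $\Gamma$.
\end{theorem}

Thus for $\Lambda^\star$ the least number of current electrodes is exactly $m+3$, and the linear growth of $n$ in Theorem \ref{main} cannot be improved. We do not claim that the other constants, or the quadratic bound in Theorem \ref{total}, are optimal. Section \ref{sec gen} also shows that $O(m)$ generic measurements suffice, and that data on disjoint segments determine any surface.

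Several tools come from earlier work. The kernel on the double is classical \cite{SS}. Ratios of differentials of potentials were used as projective coordinates in \cite{HM}. The link between forms of low rank and secants of a curve goes back to \cite{EKS}. Nearest point projection between embedded surfaces is the device of \cite{BKTeich,K}. The combination of the theorems of Rolle and B\'ezout follows Khovanskii \cite{Kh}. The new point is that the potentials span a linear system of codimension $p$ whose interpolation properties hold for {\it every} position of the electrodes.

\section{Preliminaries}
\paragraph{Complex double.}
Every surface has a {\it complex double} \cite{AG}. It is a closed connected Riemann surface $X$ with an antiholomorphic involution $\tau$ such that $X/\tau=M$ conformally. The fixed set of $\tau$ is $\partial M$, and the genus of $X$ is $p:=p(M)$. A diffeomorphism $X\to X'$ commuting with the involutions induces a diffeomorphism $M\to M'$ with the same dilatation. Conversely, a conformal diffeomorphism $M\to M'$ lifts to a biholomorphism. We identify a collar of $\Gamma$ in $M$ with the collar in $X$ lying to the left of $\gamma$.

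\paragraph{Reflection of harmonic functions.}
Call a component of $\partial M$ a {\it Dirichlet component} if it is a grounded hole, or if it is $\Gamma$ and $\LL=\Lambda$. The others are {\it Neumann components}. Cut $X$ along the Dirichlet components and reglue the trivial real line bundle with the factor $-1$. This gives a flat bundle $S$ whose square is trivial. By the reflection principle, a harmonic function on $M$ obeying the homogeneous boundary conditions lifts to a harmonic section of $S$ on $X$.

Let $K$ be the canonical bundle of $X$ and put $\Omega:=K\otimes S$. Then $\deg\Omega=2p-2$. We trivialize $S$ along $\Gamma$ from the chosen collar, so that sections of $\Omega$ restrict to $1$-forms on $\Gamma$. The involution lifts to $S$, and we take the lift that acts trivially on $S|_\Gamma$. For a meromorphic section $\eta$ of $\Omega$, the section $\eta^*:=\overline{\tau^*\eta}$ is meromorphic, and $\eta^*|_\Gamma=\overline{\eta|_\Gamma}$.

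\paragraph{The kernel of the DN map.}
The following lemma contains all the analysis that we need.

\begin{lemma}\label{kernel}
There is a meromorphic section $B(x,y)$ of $\Omega\boxtimes\Omega$ on $X\times X$ which is holomorphic off the diagonal and, in a local coordinate, has the form
\begin{equation}\label{pole}
B=\Big(-\frac1{\pi(z-w)^2}+\text{\rm holomorphic}\Big)dz\,dw
\end{equation}
near the diagonal. The section
\begin{equation}\label{omega}
\omega_i(x):=\int_{y\in E_i}B(x,y),\qquad x\notin E_i,
\end{equation}
extends meromorphically to $X$. Its only poles are simple poles at $a_{i-1}$ and $a_i$, with residues $1/\pi$ and $-1/\pi$. Away from them, $\omega_i|_\Gamma=(\LL f_i)\,dl$.
\end{lemma}
\begin{proof}
Let $G(x,y)$ be the symmetric Green function of $M$ with the above boundary conditions. If all of them are Neumann, it is defined with a uniform compensating charge. Lift $G$ to a section of $S\boxtimes S$. By reflection, it is locally a sum of the following terms:
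\begin{itemize}
\item $-\frac1{2\pi}\log|z-w|$ near the diagonal;
\item $\pm\frac1{2\pi}\log|z-\bar w|$ near the set $x=\tau y$;
\item a function harmonic in each variable;
\item in the pure Neumann case, functions of one variable only.
\end{itemize}
The operator $\partial_x\partial_y$ annihilates the second and the fourth terms. Hence $B:=4\partial_x\partial_yG$ is meromorphic and obeys (\ref{pole}).

If $\partial_\nu v=0$ on a segment of $\Gamma$, then $2\partial v=\partial_\gamma v\,dl$ along it. If $v$ is constant on the segment, then $-2i\partial v=\partial_\nu v\,dl$ along it. The potential corresponding to $f_i$ is
\[
u_i=\int_{E_i}\partial_{\gamma(y)}G(\cdot,y)\,dl\quad(\LL=\Lambda^\star),\qquad
u_i=-\int_{E_i}\partial_{\nu(y)}G(\cdot,y)\,dl\quad(\LL=\Lambda).
\]
Therefore
\begin{equation}\label{du}
\omega_i=2\partial u_i\quad(\LL=\Lambda^\star),\qquad \omega_i=-2i\partial u_i\quad(\LL=\Lambda).
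\end{equation}
In the first case $\partial_\nu u_i=0$ inside $E_i$, and in the second $u_i=1$ there. So $\omega_i$ extends across $E_i$, and $\omega_i|_\Gamma=(\LL f_i)dl$. The poles are found by integrating (\ref{pole}).
\end{proof}

\paragraph{The linear system of potentials.}
Put $A:=a_0+\dots+a_n$ and
\[
L:=\Omega(A),\qquad d:=\deg L=n+2p-1,\qquad V:={\rm span}_{\mathbb C}\{\omega_1,\dots,\omega_n\}\subset H^0(L).
\]
The residues at any $n$ of the points $a_i$ can be prescribed for an element of $V$, so $\dim V=n$. By the Riemann--Roch theorem,
\begin{equation}\label{RR}
h^0(L)=n+p,\qquad h^0(L^2)=2n+3p-1 .
\end{equation}
Thus $V$ has codimension $p$ in $H^0(L)$. For an effective divisor $Z$, we write $L|_Z$ for the space of jets of sections of $L$ along $Z$. Its dimension is $\deg Z$.

We shall use one non-elementary fact about curves.

\begin{prop}[{Green's $H^0$ lemma, \cite[Theorem 4.e.1]{Gr}}]\label{green}
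Let $L_1,L_2$ be line bundles on a closed Riemann surface, and let $W\subset H^0(L_1)$ have no base points. If $h^1(L_2\otimes L_1^{-1})\le\dim W-2$, then the multiplication map $W\otimes H^0(L_2)\to H^0(L_1\otimes L_2)$ is onto.
\end{prop}

\paragraph{Outline of the proof.}
In Section \ref{sec int} we show that $V$ interpolates arbitrary jets on divisors of moderate degree. In particular, the $\omega_i$ embed $X$ into $\CP^{n-1}$, and the columns of $\AAA$ are points of the image. In Section \ref{sec quad} we prove that the image is cut out by quadrics, and that these quadrics are determined by the columns. This gives Theorem \ref{main}. In Section \ref{sec stab} we perturb the quadrics and obtain Theorem \ref{stab}. Theorem \ref{total} is proved in Section \ref{sec gen}.

\section{Interpolation by potentials}\label{sec int}

\begin{lemma}\label{interp}
If $Z$ is an effective divisor and $4\deg Z\le n-2p+1$, then the restriction $V\to L|_Z$ is onto.
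\end{lemma}
\begin{proof}
Write $Z=\sum k(x)\,x$, and let $\lambda$ be a linear functional on $L|_Z$ that vanishes on the image of $V$. We have to show that $\lambda=0$. Holomorphic germs of $\Omega$ are also germs of $L$, so $\lambda$ can be applied to them. Suppose first that it does not vanish on all such germs. Put
\[
\eta(y):=\lambda\big(B(\cdot,y)\big),\qquad y\notin Z .
\]
By (\ref{pole}), $\eta$ is a meromorphic section of $\Omega$. Its poles lie in $Z$, and the order of the pole at $x$ is at most $k(x)+1$. The derivatives $\partial_z^j(z-w)^{-2}$ have poles of different orders, so $\eta$ has at least one pole. In particular, $\eta\neq0$.

Call a segment $E_i$ {\it free} if it does not meet $Z$. For a free segment, (\ref{omega}) gives
\[
\int_{E_i}\eta=\lambda(\omega_i)=0 .
\]
At least one of the sections $\eta+\eta^*$, $i(\eta-\eta^*)$ is non-zero; denote it by $\zeta$. It is real on $\Gamma$, and on every free segment it is regular and has zero integral. Hence it vanishes at an interior point of every free segment.

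We count poles with multiplicity. A point $x\in Z\cap\Gamma$ lies in at most two segments and accounts for at most $k(x)+1$ poles of $\zeta$. A point $x\in Z\setminus\Gamma$ lies in no segment and accounts for at most $2k(x)+2$ poles, located at $x$ and $\tau x$. The number of zeros of $\zeta$ exceeds the number of its poles by $2p-2$. Therefore
\[
n\le 2p-2+\sum_{x\in Z}\max\{k(x)+3,\,2k(x)+2\}\le 2p-2+4\deg Z,
\]
contrary to the hypothesis.

So $\lambda$ vanishes on holomorphic germs of $\Omega$. Then it is a linear combination of the residues at those $a_i$ that belong to $Z$. There are at most $n$ such points, and their residues are independent on $V$. Hence $\lambda=0$.
\end{proof}

In Sections \ref{sec quad} and \ref{sec stab} we assume that $n\ge6p+11$. Then Lemma \ref{interp} yields
\begin{equation}\label{ample}
V\to L|_Z\ \text{ is onto whenever }\deg Z\le p+3 .
\end{equation}
Taking $\deg Z=1,2$, we see that
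\[
\EE:=[\omega_1:\dots:\omega_n]:\ X\to\CP^{n-1}
\]
is an embedding of degree $d$. Since $\omega_i^*=\omega_i$, we have $\EE\circ\tau=\overline{\EE}$. By Lemma \ref{kernel},
\begin{equation}\label{points}
\EE(y_j)=[\AAA_{1j}:\dots:\AAA_{nj}],\qquad \EE(a_i)=[e_{i+1}-e_i].
\end{equation}

\section{Equations of the embedding}\label{sec quad}
A linear functional $\xi$ on $H^0(L^2)$ defines the symmetric bilinear form $(s,s')\mapsto\xi(ss')$ on $H^0(L)$.

\begin{lemma}\label{rank}
Suppose that the restriction of this form to $V$ has rank $\rho\le2$. Then there is an effective divisor $Z$ of degree $\rho$ such that $\xi$ factors through $L^2|_Z$ and the induced form on $L|_Z$ is non-degenerate. In particular, $\rho=0$ implies $\xi=0$.
\end{lemma}
\begin{proof}
Let $r$ be the rank of the form on $H^0(L)$, and let $W$ be its kernel. Since $V$ has codimension $p$,
\[
r\le 2p+\rho,\qquad \dim W=n+p-r\ge p+2 .
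\]
Let $Z$ be the base divisor of $W$, so that $W\subset H^0(L(-Z))$ has no base points. We have $h^1(\mathcal O(Z))=h^0(K(-Z))\le p\le\dim W-2$. By Proposition \ref{green}, the products of elements of $W$ and $H^0(L)$ span $H^0(L^2(-Z))$. So $\xi$ vanishes on $H^0(L^2(-Z))$. It follows that $H^0(L(-Z))$ lies in the kernel of the form, that is, $W=H^0(L(-Z))$.

A line bundle with more than $p$ independent sections has $h^1=0$. Hence, by Riemann--Roch, $\deg Z=r$ and $H^0(L)/W=L|_Z$. The form is non-degenerate on this space.

Let $v$ be the dimension of the image of $V$ in $L|_Z$. The restriction of a non-degenerate form on an $r$-dimensional space to a $v$-dimensional subspace has rank at least $2v-r$. Thus
\[
v\le\frac{r+\rho}2\le p+2 .
\]
On the other hand, applying (\ref{ample}) to a subdivisor of $Z$ gives $v\ge\min\{r,p+3\}$. Therefore $v=r$, and so $r=\rho$.
\end{proof}

The basis $\omega_i$ identifies ${\rm Sym}^2V$ with the space of quadratic forms on $V^*=\mathbb C^n$. Let $\QQ$ be the kernel of the multiplication map ${\rm Sym}^2V\to H^0(L^2)$. It consists of the quadratic forms that vanish on $\EE(X)$.

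\begin{prop}\label{quadrics}
\begin{enumerate}[a{\rm)}]
\item The map ${\rm Sym}^2V\to H^0(L^2)$ is onto.
\item The common zero set of $\QQ$ in $\CP^{n-1}$ is $\EE(X)$.
\item At each point of $\EE(X)$, the common kernel of the differentials of the elements of $\QQ$ is the tangent line to $\EE(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
a) A functional that annihilates the image has $\rho=0$, and so it is zero by Lemma \ref{rank}.

b) Let $z\in V^*\setminus\{0\}$ be a common zero of $\QQ$. By a), there is a functional $\xi$ with $\xi(ss')=z(s)z(s')$ for $s,s'\in V$. Here $\rho=1$, so $Z$ is a single point $x$. Hence $z$ is proportional to evaluation at $x$, that is, $[z]=\EE(x)$.

c) Let $z$ be evaluation at $x$, in some trivialization of $L$. Let $w\in V^*\setminus\mathbb Cz$ satisfy $dQ_z(w)=0$ for all $Q\in\QQ$. By a), there is a functional $\xi$ with
\[
\xi(ss')=z(s)w(s')+w(s)z(s'),\qquad s,s'\in V .
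\]
Now $\rho=2$, so $\deg Z=2$. The form has the same kernel on $V$ as the map $V\to L|_Z$. Thus $z$ and $w$ span the space of functionals on $V$ that come from $L|_Z$. If $x\notin Z$, this contradicts (\ref{ample}) for the divisor $Z+x$.

Suppose that $Z=x+y$ with $y\ne x$. Then $\xi(s^2)=\alpha s(x)^2+\alpha's(y)^2$ with $\alpha'\neq0$. Choose $s\in V$ with $s(x)=0$ and $s(y)\neq0$. We get $\xi(s^2)\ne0$, whereas $\xi(s^2)=2z(s)w(s)=0$. Therefore $Z=2x$, which means that $[w]$ lies on the tangent line at $\EE(x)$.
\end{proof}

\paragraph{Proof of Theorem \ref{main}.}
Suppose that a quadratic form $Q$ vanishes on the columns of $\AAA$. By (\ref{points}), the section $Q(\omega_1,\dots,\omega_n)$ of $L^2$ vanishes at $q$ distinct points. Since
\[
q>2(n+2m-1)\ge2d=\deg L^2,
\]
this section is zero. So the forms vanishing on the columns are exactly the elements of $\QQ$, and $C=\EE(X)$ by Proposition \ref{quadrics}, b). As $\EE\circ\tau=\overline\EE$, the quotient of $C$ by conjugation is $M$. The marked points are located by (\ref{points}).

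Let $\LL=\Lambda$. The potential $u_1$ is positive inside $M$. On a grounded hole, $\partial_\nu u_1<0$ by Hopf's lemma, so $\omega_1$ has no zeros there. Along an isolated hole, $\omega_1$ is a constant multiple of $du_1$, by (\ref{du}). This real form has zero integral over the hole and does not vanish identically, so it changes sign. This proves a).

The matrix $T$ represents the evaluation of quadratic forms on the columns of $\AAA$, so its kernel is $\QQ$. By Proposition \ref{quadrics}, a) and (\ref{RR}),
\begin{equation}\label{rankT}
{\rm rank}\,T=2n+3p-1,
\end{equation}
which is b). If two configurations have the same matrix, then $(\EE')^{-1}\circ\EE$ induces an equivalence between them. \qed

\section{Constructing a near-conformal diffeomorphism}\label{sec stab}
In this section we prove Theorem \ref{stab}. Primed symbols refer to the second configuration. The constants $c$ and the smallness of $t$ depend only on the first one. Since $p'\le p\le m$, Theorem \ref{main} applies to both.

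\paragraph{Closeness of the equations.}
We have $\|T'-T\|\le ct$, so ${\rm rank}\,T'\ge{\rm rank}\,T$ for small $t$. By (\ref{rankT}), this means $p'\ge p$. Hence $p'=p$, the ranks are equal, and the curves $C'$ and $C$ have the same degree $d$.

Since the ranks are equal, the least non-zero singular value of $T'$ is at least half that of $T$ for small $t$. Fix a basis $Q_1,\dots,Q_k$ of $\QQ=\ker T$. As $\|T'Q_l\|\le ct$, there are $Q'_l\in\QQ'=\ker T'$ with
\begin{equation}\label{closeQ}
\|Q'_l-Q_l\|\le ct,\qquad l=1,\dots,k .
\end{equation}

\paragraph{Closeness of the curves.}
Endow $\CP^{n-1}$ with the Fubini--Study metric. Fix a finite cover by relatively compact parts of affine charts, and regard $\mathbf Q=(Q_1,\dots,Q_k)$ as a vector function in each of them. Proposition \ref{quadrics}, b), c) and compactness give
\[
{\rm dist}(z,C)\le c\,|\mathbf Q(z)|\quad(z\in\CP^{n-1}),\qquad
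{\rm dist}(v,T_zC)\le c\,|d\mathbf Q_z(v)|\quad(z\in C),
\]
where $v$ is any tangent vector to $\CP^{n-1}$ at $z$.

Let $P$ be the nearest point projection onto $C$, which is smooth in a fixed neighbourhood of $C$. Take $z'\in C'$ and a unit vector $v'\in T_{z'}C'$. Then $Q'_l(z')=0$ and $(dQ'_l)_{z'}(v')=0$ for all $l$. By (\ref{closeQ}) and the first inequality, ${\rm dist}(z',C)\le ct$. Hence $|d\mathbf Q_{P(z')}(v')|\le ct$ in a chart, and the second inequality shows that $v'$ lies within $ct$ of $T_{P(z')}C$.

At points of $C$, the differential $dP$ is the orthogonal projection onto the tangent line, which is complex linear. So the restriction of $dP$ to $T_{z'}C'$ differs from a complex linear isometry by at most $ct$. Therefore $P:C'\to C$ is an orientation-preserving local diffeomorphism with dilatation at most $1+ct$.

It is a covering, because $C'$ is compact and $C$ is connected. It is also homotopic in $\CP^{n-1}$ to the inclusion of $C'$. So its number of sheets is $\deg C'/\deg C=1$, and it is a diffeomorphism.

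\paragraph{Completing the proof of Theorem \ref{stab}.}
Complex conjugation is an isometry of $\CP^{n-1}$ preserving $C$, so it commutes with $P$. Thus $\EE^{-1}\circ P\circ\EE'$ induces a diffeomorphism $\beta_0:M'\to M$ with $\log K_{\beta_0}\le ct$. By (\ref{points}), $\beta_0(a'_i)=a_i$, and $\beta_0(y'_j)$ is a point of $\Gamma$ at distance at most $ct$ from $y_j$. Compose $\beta_0$ with a diffeomorphism of $M$ that slides these points along $\Gamma$ to the $y_j$, fixes the $a_i$, and is $ct$-close to the identity in $C^1$. The result $\beta$ matches all marked points, and $\log K_\beta\le ct$.

It remains to compare the types of holes when $\LL=\Lambda$. The image of a grounded hole of $M$ has positive distance from $\{z_1=0\}$. The image of an isolated hole lifts to a closed curve in $\mathbb R^n\setminus\{0\}$ on which $z_1$ takes both signs. For small $t$, the corresponding hole of $M'$ therefore misses the hyperplane in the first case and meets it in the second. By Theorem \ref{main}, a), the types agree. \qed

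\paragraph{Remarks on surface topology.}
By Theorem \ref{stab}, a small error in $\AAA$ cannot lower the Betti number. If the Betti number is kept, it cannot change the orientability or the number and types of holes either. The assumption $\chi(M')\ge\chi(M)$ cannot be removed, because attaching a small handle away from $\Gamma$ changes the data arbitrarily little (cf.\ \cite{Ktop}).

\section{Generalizations}\label{sec gen}
\subsection{Total currents through electrodes}
We prove the first part of Theorem \ref{total}. Only Lemma \ref{kernel} is used. Put $N:=n+2m-1$. Let $\eta_1,\eta_2\in V$ correspond to $h_1,h_2$, and define
\[
\varphi:=\frac{\eta_2}{\eta_1},\qquad \psi:=\frac{(d\varphi)^2}{\eta_1^2}.
\]
Since $S^2$ is trivial, these are meromorphic functions on $X$, and they are real on $\Gamma$. The values $\varphi(a_i)$ are the ratios of the jumps, so they are finite and pairwise different.

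The section $\eta_1$ has a simple pole at every $a_i$, and it has $d\le N$ zeros. All poles of $\varphi$ and $\psi$ are among these zeros. At a zero of order $k$, their orders are at most $k$ and $4k+2$, respectively. Hence
\begin{equation}\label{degrees}
\deg\varphi\le N,\qquad\deg\psi\le6N .
\end{equation}

\paragraph{The map $(\varphi,\psi):X\to\CP^1\times\CP^1$ is birational onto its image.}
Let $Y$ be the normalization of the image, and let $e$ be the degree of $X\to Y$. The quadratic differential $\eta_1^2=(d\varphi)^2/\psi$ is a pull-back from $Y$. A pull-back has a double pole at a point if and only if the original differential has a double pole at its image. So $\{a_0,\dots,a_n\}$ is a union of fibres. Since $\varphi$ separates these points, each $a_i$ is a whole fibre. The Riemann--Hurwitz formula gives
\[
2m\ge2p\ge(n-1)(e-1)\ge(m+1)(e-1),
\]
so $e\le2$.

If $e=2$, the deck involution commutes with $\tau$ and fixes every $a_i$. It then restricts to a non-trivial involution of the circle $\Gamma$ with at least three fixed points, which is impossible. Thus $e=1$.

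\paragraph{Equal data give equal images.}
Suppose that two surfaces have the same data. Let $U_1,U_2$ be the primitives of $\eta_1,\eta_2$ along $F_1\cup\dots\cup F_q$ that vanish at the initial point. Then $U_k$ and $U'_k$ take the same values at corresponding ends of the segments.

Call the zeros of $\eta_1$ and the ramification points of $\varphi$ {\it exceptional}. Each surface has at most $N+(2p-2+2N)\le4N$ of them. Consider the double segments $D_j:=F_{2j-1}\cup F_{2j}$. Call $j$ {\it good} if neither $D_j$ nor $D'_j$ has an exceptional interior point. The number of good indices is at least
\[
\lfloor q/2\rfloor-8N>12N^2 .
\]

Let $j$ be good. Then $U_1$ and $U'_1$ map $D_j$ and $D'_j$ homeomorphically onto the same interval. Use them as a common variable $u$. The difference $U_2-U'_2$ vanishes at three values of $u$, and its derivative is $\varphi-\varphi'$. By Rolle's theorem, $\varphi=\varphi'$ at two interior values of $u$.

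Between these two values, $\varphi$ and $\varphi'$ have non-vanishing derivatives. Their inverse functions are defined on the same interval and agree at its ends. By Rolle's theorem again, the inverse functions have equal derivatives at some point. Since $\psi=(d\varphi/du)^2$, we obtain interior points $x\in D_j$ and $x'\in D'_j$ with
\[
(\varphi,\psi)(x)=(\varphi',\psi')(x').
\]
Thus there are more than $12N^2$ such pairs $(x,x')$. If the two image curves were different, each pair would contribute at least one to their intersection number. By (\ref{degrees}), that number is
\[
\deg\varphi\deg\psi'+\deg\varphi'\deg\psi\le12N^2 .
\]
So the images coincide.

\paragraph{Conclusion.}
By birationality, there is a biholomorphism $\Phi:X\to X'$ with $\varphi'\circ\Phi=\varphi$ and $\psi'\circ\Phi=\psi$. It commutes with the involutions, and so it induces a conformal diffeomorphism $M\to M'$. Moreover, $\Phi^*(\eta'_1)^2=\eta_1^2$. Comparing the poles and the values of $\varphi$ at them, we get $\Phi(a_i)=a'_i$. For $\LL=\Lambda$, formula (\ref{du}) shows that $\eta_1^2$ is non-negative along grounded holes and non-positive along isolated ones. Hence the types of holes are preserved. \qed

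\subsection{The least number of current electrodes}
We prove the second part of Theorem \ref{total}. Let $m\ge2$ and $n=m+1$. Take real numbers $a_0<\dots<a_n$ and a vector $k\in\{1,2\}^{n+1}$ whose sum is divisible by $3$. Let $X_k$ be the closed Riemann surface of the equation
\[
w^3=\prod_{i=0}^n(x-a_i)^{k_i},
\]
with the involution $\tau(x,w)=(\bar x,\bar w)$. The covering $x:X_k\to\CP^1$ is totally ramified over the $a_i$ and unramified elsewhere. So the genus of $X_k$ is $n-1=m$.

A real number has exactly one real cube root. Therefore $x$ maps the fixed set of $\tau$ homeomorphically onto $\mathbb{RP}^1$. The real cube root $(x-a_i)^{1/3}$ is a local coordinate near $a_i$ for every $k$. Thus the surfaces $M_k:=X_k/\tau$ have a common connected smooth boundary $\Gamma$. We choose metrics in their conformal classes that induce the same $dl$.

The function
\[
u_i=-\frac1{3\pi}\log\Big|\frac{x-a_i}{x-a_{i-1}}\Big|
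\]
is $\tau$-invariant. It is harmonic except for the logarithmic singularities of a unit current between $a_i$ and $a_{i-1}$. Hence $\Lambda^\star f_i=\partial_\gamma u_i$ on $\Gamma$, and this function does not depend on $k$.

Suppose that a conformal diffeomorphism $M_k\to M_{k'}$ fixes all $a_i$. Its holomorphic lift preserves the function $(x-a_1)/(x-a_0)$, which is determined by its divisor and its value at $a_2$. So the lift is an isomorphism of cyclic coverings of the $x$-line. By Kummer theory, $k'\equiv\pm k\pmod 3$.

Since $n+1\ge4$, there is an admissible $k$ containing both $1$ and $2$. Exchange two of its unequal entries. The new vector $k'$ is not congruent to $\pm k$, so $M_k$ and $M_{k'}$ are inequivalent although their data coincide. This completes the proof of Theorem \ref{total}. \qed

\subsection{Generic measurements}
Theorem \ref{main} uses $O(m^2)$ numbers. For generic measurements this can be reduced to $O(m)$, which is the order of the number of moduli.

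\begin{prop}
Let $n=6m+11$ and $q=25m+30$. Fix a surface with $p(M)\le m$ and points $a_0,\dots,a_n$. For almost every triple $h_1,h_2,h_3$ of real linear combinations of the $f_i$, and then for almost every $(y_1,\dots,y_q)\in\Gamma^q$, the following holds. Any configuration with $p(M')\le m$ that gives the same $3q$ numbers $(\LL h_k)(y_j)$, with the same coefficients in $h_k$, has $M'$ conformally equivalent to $M$.
\end{prop}
\begin{proof}
Put $N:=n+2m-1$, so that $q=3N+m$. A generic linear projection maps $\EE(X)$ birationally onto a plane curve $C_0$ of degree $d$. The irreducible plane curves of degree at most $N$ and geometric genus at most $m$ form a constructible family of dimension at most $3N+m-1<q$ (see \cite{Ha}). Each member other than $C_0$ meets $C_0$ in a finite set. Hence the $q$-tuples of points of $X$ whose images lie on such a member are contained in a proper algebraic subset of $X^q$. This subset meets $\Gamma^q$ in a null set.

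Take $(y_j)$ outside this null set. The three sections of a configuration with the same data map $X'$ onto a curve of the above family. That curve passes through the images of all $y_j$, so it is $C_0$. We obtain a holomorphic map $X'\to X$ commuting with the involutions. Its degree $e$ satisfies $ed\le N$. Since $d\ge n-1>N/2$, we have $e=1$.
\end{proof}

\subsection{Data on disjoint segments}
Suppose that voltages are applied on one segment and currents are measured on another. Uniqueness for a potential in a known planar domain is proved in \cite{IUY} under a geometric condition on the two sets. For the Helmholtz equation on cylinders there are counterexamples \cite{DKN}. For the EIT problem on surfaces, no condition on the segments or on the topology is needed.

\begin{prop}
Let $(\Gamma,dl)$ be a boundary component of two surfaces $M,M'$, and let $\Gamma_1,\Gamma_2\subset\Gamma$ be disjoint non-empty open segments. Suppose that $\Lambda f=\Lambda'f$ on $\Gamma_2$ for all $f\in C_0^\infty(\Gamma_1)$. Then there is a conformal diffeomorphism $M\to M'$ that fixes $\Gamma_1\cup\Gamma_2$ pointwise and preserves the types of holes.
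\end{prop}
\begin{proof}
Take $m\ge p(M),p(M')$, and choose segments $E_i\subset\Gamma_1$ and points $y_j\in\Gamma_2$ as in Theorem \ref{main}. The kernels of $\Lambda$ and $\Lambda'$ are smooth and equal on $\Gamma_2\times\Gamma_1$, so $\AAA=\AAA'$. The equivalence $\beta$ induced by $(\EE')^{-1}\circ\EE$ does not depend on the choice of the $y_j$. Hence it fixes all of $\Gamma_2$. A conformal map is determined by its values on a boundary segment, so $\beta$ does not depend on the $a_i$ either. Hence it fixes all of $\Gamma_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} G.S.Alberti, M.Santacesaria. Calder\'on's inverse problem with a finite number of measurements. {\em Forum Math. Sigma}, 7 (2019), e35.

\bibitem{AG} N.L.Alling, N.Greenleaf. Foundations of the Theory of Klein Surfaces. {\em Lecture Notes in Math.}, 219, Springer, 1971.

\bibitem{APST} H.Ammari, M.Putinar, A.Steenkamp, F.Triki. Identification of an algebraic domain in two dimensions from a finite number of its generalized polarization tensors. {\em Math. Ann.}, 375 (2019), 1337--1354.

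\bibitem{BBK} A.V.Badanin, M.I.Belishev, D.V.Korikov. Electric impedance tomography problem for surfaces with internal holes. {\em Inverse Problems}, 37 (2021), no.~10.

\bibitem{B} M.I.Belishev. The Calderon problem for two-dimensional manifolds by the BC-method. {\em SIAM J. Math. Anal.}, 35 (2003), 172--182.

\bibitem{BKnon} M.I.Belishev, D.V.Korikov. On determination of nonorientable surface via its Dirichlet-to-Neumann operator. {\em SIAM J. Math. Anal.}, 53 (2021), 5278--5287.

\bibitem{BKTeich} M.I.Belishev, D.V.Korikov. Stability of determination of Riemann surface from its Dirichlet-to-Neumann map in terms of Teichm\"uller distance. {\em SIAM J. Math. Anal.}, 55 (2023), 7426--7448.

\bibitem{DKN} T.Daud\'e, N.Kamran, F.Nicoleau. Non-uniqueness results for the anisotropic Calder\'on problem with data measured on disjoint sets. arXiv:1510.06559.

\bibitem{EKS} D.Eisenbud, J.Koh, M.Stillman. Determinantal equations for curves of high degree. {\em Amer. J. Math.}, 110 (1988), 513--539.

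\bibitem{Gr} M.Green. Koszul cohomology and the geometry of projective varieties. {\em J. Differential Geom.}, 19 (1984), 125--171.

\bibitem{H19} B.Harrach. Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes. {\em Inverse Problems}, 35 (2019), 024005.

\bibitem{H26} B.Harrach. The planar Calder\'on problem with local boundary measurements. arXiv:2612.41631.

\bibitem{Ha} J.Harris. On the Severi problem. {\em Invent. Math.}, 84 (1986), 445--461.

\bibitem{HM} G.Henkin, V.Michel. On the explicit reconstruction of a Riemann surface from its Dirichlet-Neumann operator. {\em Geom. Funct. Anal.}, 17 (2007), 116--155.

\bibitem{IUY} O.Yu.Imanuvilov, G.Uhlmann, M.Yamamoto. Inverse boundary value problem by measuring Dirichlet data and Neumann data on disjoint sets. {\em Inverse Problems}, 27 (2011), 085007.

\bibitem{Kh} A.G.Khovanskii. Fewnomials. {\em Transl. Math. Monographs}, 88, AMS, 1991.

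\bibitem{Ktop} D.V.Korikov. On the topology of surfaces with a common boundary and close DN-maps. {\em Zap. Nauchn. Sem. POMI}, 506 (2021), 57--66.

\bibitem{K} D.V.Korikov. Stability estimates in determination of non-orientable surface from its Dirichlet-to-Neumann map. arXiv:2306.14024.

\bibitem{K26} D.V.Korikov. On non-homeomorphic surfaces with close DN maps. arXiv:2602.13236.

\bibitem{LU} M.Lassas, G.Uhlmann. On determining a Riemannian manifold from the Dirichlet-to-Neumann map. {\em Ann. Sci. \'Ec. Norm. Sup.}, 34 (2001), 771--787.

\bibitem{OAI} OpenAI. Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch. Preprint, September 2026.

\bibitem{SS} M.Schiffer, D.C.Spencer. Functionals of Finite Riemann Surfaces. Princeton University Press, 1954.
\end{thebibliography}
\end{document}
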